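\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Permutation-invariant codes of distance two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The states of $N\ge 2$ qubits which are unchanged by every permutation form the space $H=Sym^N\C^2$. It has dimension $N+1$, and $SU(2)$ acts on it with spin $j=N/2$. A subspace $X\subset H$, with orthogonal projection $P$, is a {\it permutation-invariant code of distance $d$} if $PEP$ is a multiple of $P$ whenever $E$ acts on fewer than $d$ of the qubits. (We do not ask that $d$ be maximal.) Distance two allows one to correct the loss of a qubit, and distance three an arbitrary error on one qubit. The same subspaces protect a single large spin against errors which are polynomials in the angular momentum \cite{Bum,Gro,AAB}. Here we find how large a code can be in these two cases.

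Write $K_d(N)$ for the largest possible dimension. When $N=4$, for instance, $|0000\rangle+|1111\rangle$ and the sum of the six words of weight two span a code of distance two \cite{HN}, and when $N=7$ there is a two-dimensional code of distance three \cite{PR}. For large $N$, the constructions of Bumgardner \cite{Bum}, based on \cite{KLV}, and of Ouyang \cite{Ouy} give dimension about $N/d^2$. Okada \cite{Oka} raised $N/4$ to $N/3$ for $d=2$. In the other direction, the usual packing arguments give about $N/2$ for $d=2$ and, for nondegenerate codes, about $N/4$ for $d=3$. Linear programming bounds are developed in \cite{Bum,Oka,KT}, and Zhang and Chen \cite{ZC} have shown that $N$ must grow quadratically with $d$. To our knowledge, however, the leading coefficient has remained undetermined between $1/3$ and $1/2$ in the first case, and between $1/9$ and $1/4$ in the second.

A code of distance $t+1$ is called {\it anticoherent of order $t$} \cite{PP} if the scalar $PEP$ is always the normalized trace of the compression of $E$ to $H$. The largest dimension of such a subspace of order one limits how mixed an optimal sensor of rotations can be, and it was computed numerically for $N\le 17$ in \cite{SCM}. We shall prove:

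\medskip
\noindent{\bf Theorem}: {\it Let $K_d(N)$ be the largest dimension of a permutation-invariant code of distance $d$ on $N\ge2$ qubits.}
\begin{itemize}
\item {\it $K_2(N)=\lfloor N/3\rfloor+1$ for every $N\ne 3$, and $K_2(3)=1$.}
\item {\it $K_3(N)\le N/5+1$ for every $N$, and $K_3(N)/N\to 1/5$ as $N\to\infty$.}
\end{itemize}
{\it The same statements hold for anticoherent subspaces of order one and two respectively.}
\medskip

For the upper bounds we view a code as a space of polynomials in one variable, and show that it has no syzygies of low degree. In distance three this comes from a skew form attached to the code. The large codes of distance three are built from a five-point cubature formula on the sphere.

\section{Spin codes}

Let $J_3$ and $J_\pm$ be the usual generators acting on $H$. There is an orthonormal basis of weight vectors $e_{-j},e_{-j+1},\dots,e_j$ with
\begin{equation}
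J_3e_m=me_m,\qquad J_+e_m=c_{m+1/2}\,e_{m+1},\qquad c_s=\sqrt{(j+1/2)^2-s^2}.
\label{weights}
\end{equation}
We can also realize $H$ as the polynomials of degree at most $N$ in a stereographic coordinate $z$ on $S^2$, with inner product
$$\langle p,q\rangle=\int_{\C} p\,\bar q\,(1+|z|^2)^{-N-2}\,dA.$$
A function $F$ on the sphere then defines a Toeplitz operator $T_F$, where $\langle T_Fp,q\rangle$ is obtained by inserting $F$ in the integral.

The space ${\rm End}\,H$ contains each spin $\ell=0,1,\dots,N$ exactly once. For $t\le N$ let ${\mathcal E}_t$ be the sum of the components with $\ell\le t$. The following descriptions of it are standard.

\begin{prp}\label{errors} Each of these spaces is equal to ${\mathcal E}_t$:
\begin{itemize}
\item the compressions to $H$ of the operators acting on $t$ qubits;
\item the operators $T_F$, where $F$ is a polynomial of degree at most $t$ on $S^2$;
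\item the span of the operators $J_+^kJ_3^n$ with $k+n\le t$ and their adjoints.
\end{itemize}
\end{prp}
\begin{prf} By symmetry the first space does not depend on which $t$ qubits are chosen. The first two spaces are $SU(2)$-invariant and have no weight greater than $t$, so they lie in ${\mathcal E}_t$. Both contain a non-zero highest weight vector of each weight $\ell\le t$. In the first we take the product of the raising operators of $\ell$ qubits. In the second we take $F=z^\ell/(1+|z|^2)^\ell$, for which $\langle T_F1,z^\ell\rangle>0$.

The products of at most $t$ generators also span an invariant space with no weight greater than $t$, so the third space lies in ${\mathcal E}_t$. Its $(t+1)^2$ generators are independent, because $J_+^k$ is non-zero on at least $t+1-k$ of the $e_m$.
\end{prf}

Let $S_{a,b}$ denote the polynomials $f(z,w)$ of degree at most $a$ in $z$ and at most $b$ in $w$, and put
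$$f^*(z,w)=\overline{f(\bar w,\bar z)},$$
so that $f^*(z,\bar z)$ is the complex conjugate of $f(z,\bar z)$. The polynomials of degree at most $t$ on the sphere are the functions $f(z,\bar z)/(1+|z|^2)^t$ with $f\in S_{t,t}$. By Proposition \ref{errors}, a non-zero subspace $X$ has distance $t+1$ exactly when there is a linear form $\lambda$ on $S_{t,t}$ such that
\begin{equation}
\int_{\C} f(z,\bar z)\,p\,\bar q\;d\nu=\lambda(f)\langle p,q\rangle\qquad (p,q\in X),
\label{code}
\end{equation}
where $d\nu=(1+|z|^2)^{-N-t-2}dA$.

The form $\lambda$ depends on the code. Taking $p=q$ shows that $\lambda(f^*)=\overline{\lambda(f)}$, and that $\lambda(ff^*)>0$ whenever $f\neq0$ and $ff^*\in S_{t,t}$. These are the only properties of $\lambda$ that we shall use.

\begin{lemma}\label{free} Let $p_1,\dots,p_K$ be an orthonormal basis of a code of distance $t+1$, and let $f_i\in S_{t,b}$ for some $b$. If $\sum_i f_i(z,\bar z)p_i(z)=0$ for all $z$, then every $f_i$ is zero.
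\end{lemma}
\begin{prf} The coefficient of each power of $\bar z$ vanishes separately, so we may suppose that $b=0$. Then (\ref{code}) gives
$0=\int|\sum_i f_ip_i|^2d\nu=\sum_i\lambda(f_if_i^*)$.
\end{prf}

\section{Quadratic relations}

Lemma \ref{free} says that a code of distance two admits no relations with linear coefficients, and counting dimensions gives $2K\le N+2$. In fact quadratic coefficients are impossible too.

\begin{prp}\label{third} A code of distance two and dimension $K$ satisfies $3K\le N+3$.
\end{prp}
\begin{prf} Since $\lambda(fg^*)$ is an inner product on $S_{1,0}$, there is a polynomial $y$ of degree one in $z$ with
$$\lambda(y)=0,\qquad \lambda(1-yy^*)=0.$$
The map $(a,b,c)\mapsto a+yb+y^2c$ takes $X\oplus X\oplus X$ to the polynomials of degree at most $N+2$. It is enough to show that it is injective.

Suppose that $a+yb+y^2c=0$ and put $p=b+yc$. Substituting $a=-yp$ and $b=p-yc$ we find
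\begin{align*}
\re(yb\bar a)&=-|y|^2|p|^2+|y|^2\re(yc\bar p),\\
\re(yc\bar b)&=-|y|^2|c|^2+\re(yc\bar p),
\end{align*}
and therefore
$$(1-|y|^2)(|c|^2-|a|^2)-2\re(yb\bar a+yc\bar b)=(1+|y|^2)\,|\bar yp-c|^2.$$
By (\ref{code}) the left hand side integrates to zero against $\nu$, so $\bar yp=c$ everywhere. As $p$ and $c$ are holomorphic, this forces $p=c=0$, and then $a=b=0$.
\end{prf}

\section{A skew form}

For distance three we need a similar identity for relations with quartic coefficients. This time a change of coordinate cannot put $\lambda$ in a fixed form, so we construct the identity from $\lambda$ itself. In this section $t=2$, and $\lambda$ always acts on the variables $z,w$.

Consider the space
$$C=\{f\in S_{2,1}:\lambda(f)=\lambda(wf)=0\}.$$
The two conditions are already independent on $S_{1,0}$, so $\dim C=4$. We regard an element $\beta\in\Lambda^2C$ as a polynomial in four variables, by setting
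$$(f\wedge g)(\zeta,\eta;z,w)=f(\zeta,\eta)g(z,w)-g(\zeta,\eta)f(z,w).$$
Skew-symmetry lets us define polynomials $R_\beta$ and $B_\beta$ by
\begin{align}
\beta(\zeta,\eta;\zeta,w)&=(w-\eta)\,R_\beta(\zeta),\label{res}\\
\beta(\zeta,w;z,w)&=(z-\zeta)\,B_\beta(\zeta;z,w).\label{bez}
\end{align}
Here $R_\beta$ has degree at most four, while $B_\beta$ has degree at most one in $\zeta$, one in $z$ and two in $w$. For $\beta=f\wedge g$ they are the resultant in $w$ and the B\'ezoutian in $z$.

By the definition of $C$, the left hand side of (\ref{bez}) is annihilated by $\lambda$. Hence
\begin{equation}
\lambda(zB_\beta)=\zeta\,\lambda(B_\beta).
\label{shift}
\end{equation}
The left hand side of (\ref{shift}) has degree at most one in $\zeta$, so $\lambda(B_\beta)$ is independent of $\zeta$. This gives a skew form on $C$,
$$\omega:\Lambda^2C\to\C,\qquad \omega(\beta)=\lambda(B_\beta).$$
Let $V\subset\Lambda^2C$ be the kernel of this linear map. It has dimension at least five.

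\begin{rmk} The elements of $C$ are the forms of bidegree $(2,1)$ apolar to $\lambda$. The use of skew forms to study the decompositions of such a functional into point evaluations goes back to Mukai's work on plane quartics \cite{Muk}. For bidegree $(2,2)$, a linear complex of lines in ${\rm P}(C)$ plays this role in \cite{GRV}. What we need is a positivity property of $\omega$, and we prove it directly.
\end{rmk}

For $\beta\in V$ and $\zeta\in\C$, define two polynomials in $z,w$:
$$g_\beta^\zeta=\beta(\zeta,\bar\zeta;\cdot,\cdot),\qquad b_\beta^\zeta=B_\beta(\zeta;\cdot,\cdot)^*.$$
The first clearly lies in $C$. So does the second, since $\lambda(B_\beta)=0$ and hence $\lambda(zB_\beta)=0$ by (\ref{shift}). We can therefore define a sesquilinear form on $V$, depending on $\zeta$, by
$$M_\zeta(\beta,\gamma)=\omega(b_\gamma^\zeta\wedge g_\beta^\zeta).$$

\begin{prp}\label{positive} The form $M_\zeta$ has the following properties:
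\begin{itemize}
\item for fixed $\beta,\gamma\in V$ we have $M_\zeta(\beta,\gamma)=m(\zeta,\bar\zeta)$, where $m\in S_{2,2}$ and $\lambda(m)=0$;
\item if $R_\beta(\zeta)=0$ then $M_\zeta(\beta,\beta)\ge0$, with equality only if $g_\beta^\zeta=0$.
\end{itemize}
\end{prp}
\begin{prf} Fix a basis of $C$. The coordinates of $g_\beta^\zeta$ have the form $f(\zeta,\bar\zeta)$ with $f\in C$, and those of $b_\gamma^\zeta$ are polynomials of degree at most one in $\bar\zeta$. Thus $m\in C+wC$, on which $\lambda$ vanishes.

For the second part, fix $\zeta$ with $R_\beta(\zeta)=0$ and write $g=g_\beta^\zeta$, $b=b_\beta^\zeta$. From (\ref{res}) we have $g(\zeta,w)=0$, so
$$g=(z-\zeta)u,\qquad u\in S_{1,1}.$$
It follows that $(b\wedge g)(\zeta,w;z,w)=(z-\zeta)\,b(\zeta,w)u(z,w)$. We may compute $\omega$ at this value of $\zeta$, and we obtain
$$M_\zeta(\beta,\beta)=\lambda\big(b(\zeta,w)\,u(z,w)\big).$$
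Now put $w=\bar\zeta$ in (\ref{bez}). This gives $u(z,\bar\zeta)=B_\beta(\zeta;z,\bar\zeta)$, and conjugating, $u^*(\zeta,w)=b(\zeta,w)$. Consequently
$$u^*(z,w)-b(\zeta,w)=(z-\zeta)\,a(w)$$
for a polynomial $a$ of degree at most one. Since $g\in C$ we have $\lambda(ag)=0$, and so
$$M_\zeta(\beta,\beta)=\lambda(u^*u)-\lambda(ag)=\lambda(u^*u).$$
This is positive unless $u=0$.
\end{prf}

\begin{prp}\label{fifth} A code of distance three and dimension $K$ satisfies $5K\le N+5$.
\end{prp}
\begin{prf} Let $p_1,\dots,p_K$ be an orthonormal basis of the code. The map
$$(\beta_1,\dots,\beta_K)\mapsto\sum_i R_{\beta_i}\,p_i$$
takes $V^K$ to the polynomials of degree at most $N+4$. Again we show that it is injective.

Take an element of the kernel, and put $\Psi_\zeta=\sum_ip_i(\zeta)\beta_i\in V$. Then $R_{\Psi_\zeta}(\zeta)=0$ for every $\zeta$, so $M_\zeta(\Psi_\zeta,\Psi_\zeta)\ge0$ by Proposition \ref{positive}. But the first part of that proposition, together with (\ref{code}), gives
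$$\int_{\C} M_\zeta(\Psi_\zeta,\Psi_\zeta)\,d\nu(\zeta)=\sum_{i,k}\int_{\C} M_\zeta(\beta_i,\beta_k)\,p_i(\zeta)\overline{p_k(\zeta)}\,d\nu(\zeta)=0.$$
The integrand is continuous, so we have equality at every $\zeta$. This means that
$$\sum_i\beta_i(\zeta,\bar\zeta;z,w)\,p_i(\zeta)=0$$
for all $\zeta,z,w$. Fixing $z,w$ and applying Lemma \ref{free} in the variable $\zeta$, we conclude that every $\beta_i$ is zero.
\end{prf}

\section{Weight vectors}\label{two}

We turn to constructions, all of which will be anticoherent. They are assembled from small pieces by the following observation. An operator in ${\mathcal E}_t$ changes weights by at most $t$. So if two anticoherent subspaces of order $t$ are supported on sets of weights which are more than $t$ apart, then their sum is anticoherent of order $t$.

For $t=1$ the condition on $X$ is that $\langle J_3x,x'\rangle$ and $\langle J_+x,x'\rangle$ vanish for all $x,x'\in X$. For a weight $m\ge2$, let $X_m$ be spanned by
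$$u=\sqrt{m-1}\,e_m+\sqrt m\,e_{1-m},\qquad v=\sqrt m\,e_{m-1}-\sqrt{m-1}\,e_{-m}.$$
We have $\langle J_3u,u\rangle=\langle J_3v,v\rangle=0$, and $\langle J_+v,u\rangle=0$ because $c_s=c_{-s}$ in (\ref{weights}). The other matrix elements vanish for reasons of weight, so $X_m$ is anticoherent. Stacking such planes at intervals of three is essentially Okada's construction \cite[\S2.4]{Oka}. To reach the bound for every $N$ we must also use the weights near zero without waste.

\begin{prp}\label{attain} If $N\ge2$ and $N\ne3$, there is an anticoherent subspace of order one and dimension $\lfloor N/3\rfloor+1$.
\end{prp}
\begin{prf} Write $N=6r+N_0$ with $r\ge0$ and $N_0\in\{0,2,4,5,7,9\}$. The $r$ planes $X_j,X_{j-3},\dots,X_{j-3(r-1)}$ have supports at least two apart, and use only weights with $|m|\ge N_0/2+2$. It remains to find a subspace of dimension $\lfloor N_0/3\rfloor+1$ supported on $|m|\le N_0/2$. For $N_0=0$ or $2$ take the span of $e_0$, and for $N_0=4$ or $5$ take $X_{N_0/2}$.

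For $N_0=7$, with $a$ complex and $b$ real, take
\begin{align*}
x_1&=ae_{7/2}+be_{1/2}+e_{-5/2},\\
x_2&=e_{3/2}-e_{-3/2},\\
x_3&=e_{5/2}+be_{-1/2}+ae_{-7/2}.
\end{align*}
Their weights lie in successive classes modulo $3$. So the only matrix elements to consider are $\langle J_3x_i,x_i\rangle$ and $\langle J_+x_i,x_{i+1}\rangle$, with indices read cyclically. They vanish if
$$bc_1=c_2,\qquad 7|a|^2+b^2=5,\qquad 2c_3\re a=-c_0b^2.$$
The first equation gives $0<b<1$, and the second then gives $2|a|>4/\sqrt7$. Since $j\ge7/2$ we have $c_0/c_3\le4/\sqrt7$. Hence $c_0b^2<2c_3|a|$, and the argument of $a$ can be chosen to satisfy the third.

For $N_0=9$ we work modulo $4$, with
\begin{align*}
x_1&=ae_{9/2}+be_{1/2}+e_{-7/2},& x_2&=\sqrt5\,e_{3/2}-\sqrt3\,e_{-5/2},\\
x_3&=\sqrt3\,e_{5/2}+\sqrt5\,e_{-3/2},& x_4&=e_{7/2}-be_{-1/2}+ae_{-9/2}.
\end{align*}
The conditions are now
$$\sqrt5\,bc_1=\sqrt3\,c_3,\qquad 9|a|^2+b^2=7,\qquad 2c_4\re a=c_0b^2.$$
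The first two give $b^2<3/5$ and $2|a|>1$. Since $j\ge 9/2$ we have $c_0/c_4\le5/3$, so $c_0b^2<2c_4|a|$ and the third can be solved as before.
\end{prf}

\section{Cubature formulas}

In distance three each basis vector of our code will involve five weights. For large $j$, the equations on its coefficients approach those of a cubature formula on the sphere.

Take five points of $S^2$ with heights $h_p\in(-1,1)$ and longitudes $\phi_p$, and put $\rho_p=(1-h_p^2)^{1/2}$. Positive masses $A_p$ at these points reproduce the mean value of every polynomial of degree at most two if and only if
\begin{equation}
\sum_{p=1}^5A_p\,\rho_p^k\,h_p^n\,e^{ik\phi_p}=\gamma_{kn}\qquad(k,n\ge0,\ k+n\le2),
\label{cub}
\end{equation}
where $\gamma_{00}=1$, $\gamma_{02}=1/3$ and the other $\gamma_{kn}$ are zero. The three equations with $k=0$ are real and the other three are complex, so there are nine real equations. Call a solution {\it regular} if their derivative with respect to the ten variables $A_p,\phi_p$, with the heights held fixed, has rank nine.

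Fix an integer $L\geq 3$. By a {\it run} starting at $m$ we mean a set $\{m,m+1,\dots,m+L+1\}$ of weights of $H$, and by its {\it interior} the set $\{m+1,\dots,m+L\}$. The interiors of disjoint runs are at least three apart.

\begin{prp}\label{chain} Let $h_1,\dots,h_5$ be the heights of a regular solution of (\ref{cub}). There is a $\delta>0$ with the following property. If $j>1/\delta$, and five disjoint runs start at weights $m_p$ with $|m_p/j-h_p|<\delta$, then their interiors support an anticoherent subspace of order two and dimension $L$.
\end{prp}
\begin{prf} We look for an orthonormal basis of the form
$$x_r=\sum_{p=1}^5\sqrt{A_{rp}}\;e^{-i\theta_{rp}}\,e_{m_p+r}\qquad(1\le r\le L).$$
By Proposition \ref{errors} it is enough to test the operators $J_+^kJ_3^n$ with $k+n\le 2$. Since the interiors are at least three apart, $\langle J_+^kJ_3^nx_r,x_s\rangle$ vanishes unless $s=r+k$. The normalized trace of $J_3^2$ is $j(j+1)/3$, and the other operators apart from the identity have trace zero.

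Put $\epsilon=1/j$, $h'_p=m_p/j$ and $\phi_{rp}=\theta_{r+1,p}-\theta_{rp}$. After division by $j^{k+n}$ the conditions become
\begin{equation}
\sum_{p=1}^5\sqrt{A_{rp}A_{r+k,p}}\;\kappa^{kn}_{rp}\;e^{i(\phi_{rp}+\dots+\phi_{r+k-1,p})}=\gamma_{kn}(\epsilon)\qquad(1\le r\le L-k).
\label{system}
\end{equation}
Here $\gamma_{02}(\epsilon)=(1+\epsilon)/3$, the other right hand sides are those of (\ref{cub}), and from (\ref{weights})
$$\kappa^{kn}_{rp}=(h'_p+r\epsilon)^n\prod_{s=r}^{r+k-1}\Big((1+\epsilon/2)^2-\big(h'_p+(s+1/2)\epsilon\big)^2\Big)^{1/2}.$$
We regard $(h',\epsilon)$ as real parameters, on which the system depends smoothly near $(h,0)$. At that point $\kappa^{kn}_{rp}=\rho_p^kh_p^n$, and (\ref{cub}) provides the constant solution $A_{rp}=A_p$, $\phi_{rp}=\phi_p$. The proposition follows from the implicit function theorem once we know that the linearized equations at this solution are independent.

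Let $\xi_r\in\R^{10}$ be the variation of $(A_{rp},\phi_{rp})_{p=1}^5$, where the $\phi_{Lp}$ are dummy variables. Because the solution is constant in $r$, the nine real equations with index $r$ linearize to
$$D_0\xi_r+D_1\xi_{r+1}+D_2\xi_{r+2},$$
with $9\times10$ matrices $D_i$ that do not depend on $r$. In (\ref{system}) we keep only the rows with $r+k\le L$, and these involve no $\xi_s$ with $s>L$.

Put $D(T)=D_0+D_1T+D_2T^2$. A variation which is constant in $r$ is just a variation of (\ref{cub}), so $D(1)$ is the derivative of (\ref{cub}) and has rank nine. Thus $D(T)$ has rank nine over the field $\R(T)$. A linear relation among our equations is given by row vectors $y_1,\dots,y_L\in\R^9$, with zeros in the places of the discarded rows, such that
$$\Big(\sum_{r=1}^L y_rT^r\Big)D(T)=0.$$
It follows that every $y_r$ is zero, as required.
\end{prf}

\section{Filling the sphere}

Proposition \ref{chain} produces $L$ dimensions from $5(L+2)$ weights. To use it, we must divide nearly all the weights into quintuples of runs whose heights belong to regular formulas. A random rotation does this for us, since by Archimedes' theorem it gives each node a uniformly distributed height.

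The formula we rotate has its nodes at the vertices of a triangular bipyramid. It has mass $1/6$ at each pole and mass $2/9$ at each vertex of an equilateral triangle on the equator, and (\ref{cub}) is immediate. We check in the Appendix that almost every rotation of it is regular.

\begin{prp}\label{fill} There are anticoherent subspaces of order two and dimension $(1/5-o(1))N$.
\end{prp}
\begin{prf} Fix $L$, and let $\Omega\subset(-1,1)^5$ be the set of $(h_1,\dots,h_5)$ for which the conclusion of Proposition \ref{chain} holds with some $\delta$. This set is open, and on a compact subset of it a single $\delta$ will serve. Let $\mu$ be the distribution of the five heights of the bipyramid under a rotation chosen from Haar measure. Then $\mu(\Omega)=1$, and each marginal of $\mu$ is uniform on $[-1,1]$.

Divide $[-1,1)$ into $n$ equal half-open intervals, and so divide $[-1,1)^5$ into $n^5$ boxes $Q=Q_1\times\dots\times Q_5$. Call a box {\it good} if its closure lies in $\Omega$. Given $\eta>0$, we can fix $n$ so large that the good boxes have total measure at least $1-\eta$.

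For each of the $n$ intervals $I$, the weights $m$ with $m/j\in I$ contain
$$B=\Big\lfloor \frac{N}{n(L+2)}\Big\rfloor$$
disjoint runs. For each good box $Q$ we form $\lfloor nB\mu(Q)/5\rfloor$ quintuples of runs, taking the $p$-th run from those in $Q_p$. The total number of runs needed from $I$ is at most
$$\sum_{p=1}^5\ \sum_{Q:\,Q_p=I}\frac{nB\mu(Q)}{5}=\sum_{p=1}^5\frac{nB}{5}\cdot\frac1n=B,$$
so this can be done without using any run twice.

When $N$ is large, each quintuple supports an anticoherent subspace of order two and dimension $L$. The supports of these subspaces are at least three apart, so by the observation at the start of Section \ref{two} their sum is anticoherent. Its dimension is at least
$$L\Big(\frac{nB(1-\eta)}5-n^5\Big)=\frac{(1-\eta)L}{5(L+2)}\,N-O(1),$$
where the error depends only on $L$ and $n$. Finally, let $\eta\to0$ and $L\to\infty$.
\end{prf}

Only $N=3$ is left. Rains \cite{Rai} showed that any code of distance two on $2m+1$ qubits has dimension at most $4^{m-1}(2-1/m)$, which is $1$ when $m=1$. On the other hand $e_{3/2}+e_{-3/2}$ spans an anticoherent subspace of order one. Combining this with Propositions \ref{third}, \ref{fifth}, \ref{attain} and \ref{fill}, we have:

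\begin{thm} Let $K_d(N)$ be the largest dimension of a permutation-invariant code of distance $d$ on $N\ge2$ qubits.
\begin{itemize}
\item $K_2(N)=\lfloor N/3\rfloor+1$ for every $N\ne 3$, and $K_2(3)=1$.
\item $K_3(N)\le N/5+1$ for every $N$, and $K_3(N)/N\to 1/5$ as $N\to\infty$.
\end{itemize}
The same statements hold for anticoherent subspaces of order one and two respectively.
\end{thm}

\begin{rmk} The $K$-dimensional subspaces of $H$ depend on $2K(N+1-K)$ real parameters, and distance $d$ imposes $(d^2-1)(K^2-1)$ real equations. This count suggests the limiting ratio $2/(d^2+1)$. The theorem confirms it for $d=3$, but shows that for $d=2$ the predicted value $2/5$ is too large. Our arguments do not determine the ratio for $d\ge4$.
\end{rmk}

\section{Appendix: The bipyramid}

Instead of rotating the bipyramid, we keep it fixed and measure heights along a unit vector $a=(a_1,a_2,a_3)$. We show that the formula is regular whenever $a$ lies in none of the four planes of symmetry. In particular no node is then on the axis.

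The real and imaginary parts of the functions in (\ref{cub}) give a basis for the polynomials of degree at most two on the sphere. Varying a mass evaluates such a polynomial at a node, and varying a longitude differentiates it along the vector field $a\times x$. So if regularity fails, there is a non-zero real polynomial $F$ of degree at most two such that $F$ and its derivative $\dot F$ along this field vanish at all five nodes.

Put $\xi=x_1+ix_2$, so that the nodes are $\xi=0$, $x_3=\pm1$ and $\xi^3=1$, $x_3=0$. They impose independent conditions on $F$, as one sees from the functions $1,x_1,x_2$ and $x_3(x_3\pm1)$. The polynomials vanishing there thus form a four-dimensional space, which consists of
$$F=x_3\re(\bar\alpha\xi)+\re\big(\bar\beta(\xi^2-\bar\xi)\big),\qquad\alpha,\beta\in\C.$$
With $\tau=a_1+ia_2$, the vector field is
$$\dot\xi=i(a_3\xi-\tau x_3),\qquad \dot x_3=\im(\bar\tau\xi).$$
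Our assumption on $a$ says that $a_3\ne0$, and that $\im(\bar\tau\xi)\ne0$ for each cube root of unity $\xi$.

At the poles $x_3=\pm1$ we find
$$\dot F=\im(\bar\alpha\tau)\mp\im(\beta\tau).$$
Both values vanish, so $\alpha=s\tau$ and $\bar\beta=s'\tau$ for real numbers $s,s'$. At a node on the equator $\xi^2=\bar\xi$, so the derivative of $\xi^2-\bar\xi$ is $3ia_3\bar\xi$ and
$$\dot F=\im(\bar\tau\xi)\big(s\re(\bar\tau\xi)+3a_3s'\big).$$
The second factor must therefore vanish at all three cube roots of unity. Adding the three equations gives $s'=0$, and since $\tau\ne0$ we then have $s=0$. Thus $F=0$, and the formula is regular.

\end{document}
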